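\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,stmaryrd,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\e}{\varepsilon}
\newcommand{\fn}[1]{\llbracket #1\rrbracket}
\newcommand{\pr}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\title[Plasma oscillations of the lattice Yang--Mills field]{Plasma oscillations of the three-dimensional $SU(2)$ lattice Yang--Mills field in thermal equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Hamiltonian $SU(2)$ lattice Yang--Mills equations in three space dimensions, with data distributed according to the Gibbs measure. We prove that at weak coupling $g$ the long wavelength electric field oscillates with frequency $\Omega g$, where $\Omega^2=0.1721\ldots$ is an explicit integral. We also prove that Landau damping slows down the transverse modes of wave number $O(g)$. These effects were predicted by B\"odeker, McLerran and Smilga (1995), Arnold, Son and Yaffe (1997) and Arnold (1997) on the basis of resummed perturbation theory.
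\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda:=(\Z/N\Z)^3$ and $g>0$. We identify $\mathfrak{su}(2)$ with $\R^3$ through the basis $t_a$ given by $-i/2$ times the Pauli matrices, so that the bracket is the cross product. Each bond $b=(x,i)$, from $x$ to $x+e_i$, carries a matrix $U_b\in SU(2)$ and an electric field $E_b\in\R^3$. With $U_\square$ the holonomy of a plaquette, set
$$
\cS:=\sum_\square\cS_\square,\qquad \cS_\square:=\frac{4-2\tr U_\square}{g^2},\qquad
\partial_b^af:=\frac{d}{dt}f(e^{tgt_a}U_b)\Big|_{t=0},\qquad K_b^a:=\partial_b^a\cS .
$$
The lattice Yang--Mills equations in temporal gauge are
\begin{equation}\label{YM}
\dot U_b=gE_bU_b,\qquad \dot E_b=-K_b,\qquad D^*E=0 .
\end{equation}
Here $T_i\psi(x):=\mathrm{Ad}(U_{(x,i)})\psi(x+e_i)$, $D_i:=T_i-1$ and $D^*E=\sum_iD_i^*E_i$. The last equation is the Gauss law. We put $\Delta:=D^*D\ge0$.

The Gibbs measure $\mu$ is the limit as $\e\to0$ of the invariant probability measures proportional to $\exp(-\cS-\frac12|E|^2-\frac1{2\e}|D^*E|^2)\,dU\,dE$. It is invariant under \eqref{YM}. Its $U$-marginal is
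$$
\nu(dU)\propto e^{-\cS}(\det\Delta)^{-1/2}dU,
$$
and given $U$ the field $E$ is centred Gaussian with covariance $P:=1-D\Delta^{-1}D^*$. Throughout the paper
\begin{equation}\label{regime}
g\to0,\qquad N\text{ even},\qquad gN\to\infty,\qquad \log N=O(\log(1/g)).
\end{equation}
In physical units $g^2=g_0^2aT$, where $g_0$ is the gauge coupling, $a$ the lattice spacing and $T$ the temperature. Thus \eqref{regime} includes the continuum limit in a fixed box, for which $N\simeq g^{-2}$.

Fourier modes of $E$ are not gauge covariant, so we first transport $E$ to the origin. We do so along random walks, that is with the covariant heat kernel $H_t:=e^{-t\Delta}$. For $\sigma\ge2$ and $k\in\R^3$ let
$$
s:=\frac{\sigma}{g^2},\qquad Z:=\EE\tr H_{2s}(0,0),\qquad
\cE_k:=\frac1{\sqrt Z}\sum_xe^{igk\cdot x}H_s(0,x)E_1(x).
$$
Wave vectors such as $gk$ are always rounded to the nearest point of $\frac{2\pi}N\Z^3$. The variable $\cE_k$ is a wave packet of width $\sqrt\sigma/g$, whose wave vector becomes sharp as $\sigma\to\infty$. We study its gauge invariant correlation function along \eqref{YM},
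$$
\cC_k(\tau):=\operatorname{Re}\EE\big[\overline{\cE_k(0)}\cdot\cE_k(\tau/g)\big].
$$
Let $\int$ denote the normalised integral over $p\in[-\pi,\pi]^3$, and set
$$
\omega(p)^2:=\sum_i(2-2\cos p_i),\quad v:=\nabla\omega,\quad
\Omega^2:=4\int\frac{v_1^2}{\omega^2},\quad
\Pi(\lambda,k):=4\int\frac{v_1^2}{\omega^2}\,\frac{\lambda^2}{\lambda^2+(k\cdot v)^2}.
$$
Numerically $\Omega^2=2\int\omega^{-2}-\frac13=0.1721\ldots$

For the linearised equations a transverse mode has correlation $\cos(|k|\tau)$, so the mode $k=0$ does not move. Our main result is that the nonlinearity makes it oscillate.

\begin{theorem}\label{th1}
For every $\tau_0>0$,
$$
\lim_{\sigma\to\infty}\limsup_{g\to0}\ \sup_{|\tau|\le\tau_0}\big|\cC_0(\tau)-\cos(\Omega\tau)\big|=0 .
$$
\end{theorem}

\begin{theorem}\label{th2}
Let $k_1=0$ and $\lambda>0$. Then
\begin{equation}\label{damp}
\limsup_{\sigma\to\infty}\limsup_{g\to0}\int_0^\infty e^{-\lambda\tau}\cC_k(\tau)\,d\tau\le\frac{\lambda}{\lambda^2+\Pi(\lambda,k)} .
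\end{equation}
Moreover there is an absolute constant $C$ such that for all $\tau>0$
\begin{equation}\label{msd}
\limsup_{\sigma\to\infty}\limsup_{g\to0}\ \EE\Big|\int_0^\tau\cE_k(\tau'/g)\,d\tau'\Big|^2\le C(1+|k|\tau).
\end{equation}
\end{theorem}

In physical units the frequency in Theorem \ref{th1} is $\Omega g_0\sqrt{T/a}$, which diverges in the continuum limit. The integral in \eqref{msd} is the displacement of a transverse mode of the gauge potential. In the linear theory it reaches the thermal amplitude $|k|^{-1}$ in time $|k|^{-1}$. By \eqref{msd}, for small $k$ the nonlinear flow needs at least a time of order $|k|^{-3}$. This is the time scale predicted by Arnold, Son and Yaffe \cite{ASY}.

Thermal solutions of classical field equations have been used since \cite{GR} to simulate the real time dynamics of hot gauge theories. B\"odeker, McLerran and Smilga \cite{BMS} observed that the hard thermal loops of Braaten and Pisarski \cite{BP} reappear in the classical theory as ultraviolet divergences. For \eqref{YM}, the frequency $\Omega$ and the damping coefficient $\lim_{\lambda\to0}\Pi/\lambda$ were computed by Arnold \cite{Ar}; see also \cite[(8), (17)]{BL}, where the predictions are compared with simulations. These derivations rely on resummed one-loop diagrams, or on a kinetic equation for the short waves as in \cite{BI}. We know of no previous proof.

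On the rigorous side, the parabolic Yang--Mills equations in three dimensions have been solved locally in time with rough random data \cite{CC} and with white noise forcing \cite{CCHS}. The corresponding hyperbolic problem is listed in \cite{BC} as open in every dimension, and a gauge covariant Abelian model of it is treated in \cite{BR}. Our theorems do not construct a continuum flow. They describe the lattice Gibbs dynamics on the space and time scale $1/g$, and say nothing about the longer scale $g^{-2}$ of topological transitions. The full prediction for \eqref{damp} is an equality with an additional term $|k|^2$ in the denominator. We obtain equality only for $k=0$.

There are three difficulties. First, $\nu$ is not log-concave and we use no expansion for it. Reflection positivity nevertheless shows that a typical connection is almost flat on the scale $1/g$, and this determines the bottom of the spectrum of $\Delta$. Second, the relevant observables are sums of $g^{-3}$ dependent terms whose variance is needed sharply. We choose them so that each is either a polynomial in the conditionally Gaussian field $E$ or a divergence with respect to $\nu$. The main one is the colour density of the short waves, suggested by the kinetic picture of \cite{BI}. Fast observables are then eliminated as in the Boltzmann--Gibbs principle \cite{KL}. Third, one has to exclude a contribution to $\Omega$ from the scales between $1$ and $1/g$. We deduce this from gauge invariance.

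Section \ref{s:max} compares $\mu$ with the lattice Maxwell field at short distances. Section \ref{s:main} contains the main argument, which rests on three propositions. These are proved in Section \ref{s:heat} (the heat kernel), Section \ref{s:L2} (variance bounds) and Section \ref{s:ward} (a sum rule).

\subsection*{Notations}
We write $\|\cdot\|$ for the norm of $L^2(\mu)$, and ${:}f{:}=f-\EE[f|U]$. For a random field that is stationary up to a phase, $\|Q\|:=\|Q(0)\|$. A \emph{kernel} is a translation and gauge covariant family of $3\times3$ matrices $V(x,y)$. We write $V(x):=V(x,0)$ and, with $|\cdot|$ the Hilbert--Schmidt norm,
$$
\|V\|^2:=\EE\sum_x|V(x)|^2=\EE\sum_y|V(0,y)|^2,\qquad
\pr{V,Q}_k:=\sum_xe^{igk\cdot x}V(x)^{\mathsf T}Q(x).
$$
Operators and cross products act on the columns of $V(x)$. The columns of a kernel $Y_b$ indexed by bonds are three vector fields on configuration space, and $E\cdot Y:=\sum_bY_b^{\mathsf T}E_b$.

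We denote by $L$ the derivative along \eqref{YM}, and by $(dE)_{ij}:=D_iE_j-D_jE_i$ the covariant curl. The magnetic field is $F_{ij}(x):=(U_\square-U_\square^*)/2g$, for the $ij$-plaquette based at $x$, so that $K_i=\sum_jD_j^*F_{ji}$. Since $0\le\Delta\le12$, it is convenient to set
$$
M:=1-\frac\Delta{12},\qquad \Gamma_\ell:=\frac1{12}\sum_{0\le j<\ell}M^j=\Delta^{-1}(1-M^\ell),\qquad P_\ell:=1-D\Gamma_\ell D^*,\qquad a_\ell:=\Gamma_\ell K .
$$

The symbol $o(1)$ refers to $g\to0$ with all other parameters fixed, and $g^{\alpha-}$ stands for $g^\alpha\log^C(1/g)$. A quantity is $o_\ell(1)$ if it vanishes when $g\to0$ and then $\ell\to\infty$, at fixed $\sigma$. By $\e_\sigma$ we denote numbers independent of $g$ and $\ell$ which vanish as $\sigma\to\infty$.

\section{Approximation by the Maxwell field}\label{s:max}

Let $\lambda_1$ be the lowest eigenvalue of $\Delta$. We shall often use the diamagnetic inequality: the entries of $H_t$ and $M^r$ are bounded in operator norm by the scalar kernels obtained for $U\equiv1$.

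\begin{lemma}\label{l:apriori}
For small $g$ the measure $\nu$ is well defined, and all moments of $\cS_\square$ are bounded uniformly in $g$. There is a translation invariant event $\cG$, with $\EE[(1+\lambda_1^{-1})^n1_{\cG^c}]=O(g^n)$ for every $n$, on which:
\begin{enumerate}
\item $\cS_\square\le\log^2(1/g)$ for all plaquettes;
\item the average of $\cS_\square$ over any cube of side at least $\log(1/g)$ is at most $C$;
\item $|H_t(x,y)|\le C(1+t)^{-3/2}$ for all $x,y$ and all $t\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cZ(\beta):=\int e^{-\beta\cS}(\det\Delta)^{-1/2}dU$. The configurations with every $U_b$ within distance $g$ of the identity form a set of volume at least $(cg^3)^{3|\Lambda|}$. Following a spanning tree, one sees that the gauge transformations sending a given $U$ into this set have volume at most $(Cg^3)^{|\Lambda|-1}$. On the gauge orbit of the set $\cS\le C|\Lambda|$. Hence $\cZ(1)\ge c^{|\Lambda|}g^{6|\Lambda|+3}$.

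Let $\Lambda':=\{x:x_3\ne-1\}$. Under Haar measure, the holonomies of the $13$- and $23$-plaquettes based in $\Lambda'$ are independent and Haar distributed. Let $\EE'$ refer to the product law tilted by $e^{-\cS_\square/2}$. Since $N\ge\log(1/g)$, every function $\Phi\ge0$ of these holonomies satisfies
\begin{equation}\label{upper}
\int e^{-\cS/2}\Phi\,dU\le(Cg^3)^{2|\Lambda'|}\EE'\Phi\le C^{|\Lambda|}g^{6|\Lambda|+3}\,\EE'\Phi .
\end{equation}
Put $\varkappa_x:=\min_{|\xi|=1}(|F_{13}(x)\times\xi|^2+|F_{23}(x)\times\xi|^2)$. Under $\EE'$ these variables are independent, and $\{\varkappa_x\le t\}$ has probability at most $Ct^c$. Going around a plaquette gives
\begin{equation}\label{curv}
g^2\sum_x\varkappa_x|\psi(x)|^2\le C\sum_b|(D\psi)_b|^2 .
\end{equation}
Let $\psi$ be a ground state of $\Delta$ with $\sum|\psi|^2=|\Lambda|$, and recall that $|\nabla|\psi||\le|D\psi|$. If $\lambda_1|\Lambda|\le cN^{-2}$, then $|\psi|\ge\frac12$ everywhere. In all cases \eqref{curv} therefore gives $\lambda_1\ge cN^{-5}g^2\max_x\varkappa_x$.

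Furthermore $\det\Delta\ge\lambda_1^3$. Indeed the Schur complement at one site is at least $\lambda_1$, and the remaining block dominates the Dirichlet Laplacian of a spanning tree, whose determinant is $1$. Now \eqref{upper} yields $\cZ(1/2)\le C^{|\Lambda|}\cZ(1)<\infty$.

By \eqref{upper} again, if $\eta>0$ is a small constant, the event that $\varkappa_x<\eta$ on half of $\Lambda'$ contributes at most $e^{-|\Lambda|}$ to any fixed moment of $1+\lambda_1^{-1}$. Outside this event $\lambda_1\ge cN^{-2}$. Otherwise the Poincar\'e inequality would give $|\psi|\ge\frac12$ on nine tenths of the sites, and \eqref{curv} would contradict $gN\to\infty$. Property (3) follows from the diamagnetic inequality for $t\le N^2$, and from this gap for $t>N^2$.

Finally, $\nu$ is the marginal of the measure proportional to $e^{-\cS-|D\phi|^2/2}dU\,d\phi$, where $\phi:\Lambda\to\R^3$. Given the variables in two opposite lattice planes, the two halves of the torus are independent mirror images. Thus this measure is reflection positive. The chessboard estimate \cite{FILS} states that then $\EE\prod_{c\in B}f_c\le(\EE\prod_cf_c)^{|B|/|\Lambda|}$ for every set $B$ of unit cubes, if the $f_c\ge0$ are the translates of a reflection symmetric function of the variables in a cube. Hence
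$$
\EE\exp\Big(\frac14\sum_{c\in B}\sum_{\square\subset c}\cS_\square\Big)\le\Big(\frac{\cZ(1/2)}{\cZ(1)}\Big)^{|B|/|\Lambda|}\le C^{|B|}.
$$
This gives the moment bounds, and (1), (2) follow by a union bound.
\end{proof}

All quantities below are bounded by polynomials in $g^{-1}$, $|E|$ and $\lambda_1^{-1}$, so we argue on $\cG$ without further comment. Along a trajectory $\lambda_1$ is Lipschitz and $\lambda_1^{-1}$ is almost surely locally integrable, so $\lambda_1$ never vanishes. Therefore $L$ acts on our observables as the skew-adjoint generator of the flow.

By (3), the columns of $H_t$ and $DH_t$ have $\ell^2$ norms $O((1+t)^{-3/4})$ and $O((1+t)^{-5/4})$. Also
\begin{equation}\label{tails}
\sum_b|\Delta^{-1}D^*(x,b)|^2\lesssim1,\qquad
\sum_b|(\Delta^{-1}-\Gamma_\ell)D^*(x,b)|^2\lesssim\ell^{-1/2},\qquad
\|P-P_\ell\|^2\lesssim\ell^{-3/2},
\end{equation}
since these are diagonal entries of $\Delta^{-1}$, $\Delta^{-1}M^{2\ell}$ and $M^{2\ell}$, the last one in mean.

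The \emph{Maxwell field} on $\Z^3$ consists of independent Gaussian fields $A$ and $E$. Each has three independent colour components, with covariances $P_0(p)/\omega(p)^2$ and $P_0(p)$ respectively, where $P_0(p)$ is the rank two transverse projection. We write $\EE_0$ for its expectation. It is invariant under the linear dynamics $L_0$ given by $\dot A=E$, $\dot E=-d^*dA$.

A \emph{local field of degree $m$} is a translation and gauge covariant field $Q(x)=g^{-m}\Phi(U,gE)$ with the following properties. The function $\Phi$ is smooth, independent of $g$, polynomial in its second argument, and depends on a fixed neighbourhood of $x$. Moreover the \emph{leading part}
$$
Q^0:=\lim_{g\to0}g^{-m}\Phi(e^{gA},gE)
$$
exists. It is then a homogeneous polynomial of degree $m$ in $dA$ and $E$. Taylor's formula in the axial gauge centred at $x$ gives $Q=Q^0(F,E)+O(g)$ in every $L^p(\mu)$, $p<\infty$. If $Q^0=0$, then $Q/g$ is a local field of degree $m+1$. The operator $L$ preserves local fields, changes their parity in $E$, and $(LQ)^0=L_0Q^0$. Linear combinations of local fields will also be called local.

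Let $W(a,a')$ be the mean of $\frac12\tr$ of the holonomy of an $a\times a'$ rectangle, and put $f(a):=g^{-1}(1-W(a,a))^{1/2}$. The first claim below is Seiler's argument \cite{Se}.

\begin{lemma}\label{l:gauss}
We have $f(2a)\le2f(a)$ for $a\le N/4$. For each $n$ there is $c>0$ with the following property. In the axial gauge centred at $0$, the joint moments of order at most $n$ of the variables $F(x)$, $|x|\le g^{-c}$, differ by $O(g^c)$ from those of the Maxwell field $dA$.
\end{lemma}

\begin{proof}
Place one side of the rectangle in a reflection plane. Let $B$ be the conditional mean, given the variables in the two reflection planes, of the product along the other three sides. Then $2W(2a,a')=\EE\tr BB^*$. The Cauchy--Schwarz inequality gives $W(2a,a')\ge W(a,a')^2\ge2W(a,a')-1$. Using this twice proves the first claim.

In particular $f(a)\lesssim a$ for dyadic $a$. Expanding the holonomy, we see that the average $\bar F:=a^{-2}\sum_{0\le m,m'<a}T_i^mT_j^{m'}F_{ij}$ has norm $O(a^{-1}+ga^2)$. Also $F-\bar F=D_i\psi+D_j\psi'$ with $\|\psi\|+\|\psi'\|\lesssim a$, and $M^\rho D_i$ has operator norm $O(\rho^{-1/2})$. With $a\simeq\rho^{1/4}$ we obtain $\|M^\rho F\|\lesssim\rho^{-1/4}+g\rho$. Since $\Delta F$ and $dK$ have the same leading part,
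$$
F=\Gamma_\rho\,dK+O(\rho^{-1/4}+g\rho)\quad\text{in }L^2(\mu).
$$
Insert this for one factor of a monomial in the $F(x)$, $|x|\le\rho$, and integrate $K$ by parts. Derivatives of parallel transports are $O(g)$, and so is $\partial_b^a\log\det\Delta$ by \eqref{tails}. We obtain Wick's recursion, with the covariance $d\Gamma_\rho d^*$ of the trivial connection, up to an error $O(\rho^{-1/4}+g\rho^C)$. This covariance differs from that of $dA$ by $O(\rho^{-3/2})$. It remains to take for $\rho$ a small power of $1/g$.
\end{proof}

We fix $r:=\lfloor g^{-\e}\rfloor$, with $\e>0$ so small that the errors of Lemma \ref{l:gauss} for $n=4$ absorb all the powers of $r$ that occur. For the Maxwell field $a_\ell=(1-M^\ell)A$, and $M^\ell A$ has variance $O(\ell^{-1/2})$. The flux through a rectangle with sides at most $a$ has variance $O(a\log2a)$. Therefore
\begin{equation}\label{conseq}
\|a_r-a_\ell\|_{L^4}+\|a_{2r}-a_\ell\|_{L^4}=o_\ell(1),\qquad
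f(2^j)\lesssim2^{2j/3}+2^jr^{-1/3}\quad(2^j\le N/4).
\end{equation}
For $2^j>r$ we used the first claim of the lemma.

We call a kernel $V=V(U)$ \emph{soft} if $\sup_x\sum_y|V(x,y)|^2=O(1)$ and $\|DV\|=O(g)$. In local expressions a soft kernel behaves like a constant unit vector $\xi\in\R^3$.

\begin{lemma}\label{l:avg}
Let $V$ be soft. Let $B(x)$ be a covariant $3\times3$ matrix, polynomial in local fields depending on $U$ and in the entries of $P$ near $x$. Let $B^0$ be its leading part, with $P$ replaced by $P_0$. Then
$$
\EE\sum_x\tr\big(V(x)^{\mathsf T}B(x)V(x)\big)=\|V\|^2\,\EE_0[\xi\cdot B^0\xi]+o(1).
$$
\end{lemma}

\begin{proof}
The left side is $\EE\tr B(0)\varrho(0)$, where $\varrho(x):=(VV^*)(x,x)$ is bounded and $\|D\varrho\|=O(g)$. By \eqref{tails} we may replace $P$ by $P_\ell$. For fixed $j$ we may then replace $B$ by $M^jB$, with $M$ acting on matrices covariantly, at a cost $O(jg)$. By Lemma \ref{l:gauss} and the ergodicity of the Maxwell field, $M^jB\to\EE_0B^0$ in $L^2$ as $g\to0$ and then $j\to\infty$. This limit commutes with rotations, so it is scalar.
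\end{proof}

Given a polynomial $Q$ in $dA$ and $E$, write it as a Wick polynomial in $E$. Discard the term free of $E$. Replace the Wick monomials in $E$ by those in a unit white noise $\eta$ on the bonds of $\Z^3$, independent of $A$. Call the result $Q^\sharp$, and define by a finite sum
$$
\fn{Q}^2:=\sum_x\EE_0\big[\xi\cdot Q^\sharp(x)\ \overline{\xi\cdot Q^\sharp(0)}\big].
$$

\begin{lemma}\label{l:odd}
Let $V$ be soft with $\|V\|=1$, and let $Q$ be an $\R^3$-valued local field, or a complex combination of such. Then $\|\pr{V,{:}Q{:}}_k\|\le\fn{Q^0}+o(1)$.
\end{lemma}

\begin{proof}
Expand in Wiener chaos given $U$. Since $P\le1$, the variance of each term increases if its Wick monomials are replaced by those of white noise. The resulting expression couples $V(x)$ and $V(x')$ only for bounded $x-x'$. Replace $V(x')$ by the transport of $V(x)$ and apply Lemma \ref{l:avg}.
\end{proof}

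Note that ${:}Q{:}=Q$ if $Q$ is odd in $E$.

\section{Proof of Theorems \ref{th1} and \ref{th2}}\label{s:main}

From now on $V:=Z^{-1/2}H_s$, unless stated otherwise. Thus $\|V\|=1$ and $\cE_k=\pr{V,E_1}_k$. Let $X_i$ be equal to $V(x)$ on the bonds $(x,i)$ and to zero on the other bonds.

\begin{proposition}\label{p:heat}
We have $Z\ge c_\sigma g^3$, and $V$ is soft. The kernel $R_\ell:=g^{-1}DV-a_\ell\times V$ satisfies
$$
\|(1+|F|)R_\ell\|\le\e_\sigma+o_\ell(1),\qquad\|DR_\ell\|=o_\ell(1),
$$
where $F$ may be shifted by any fixed vector. Moreover $\|(1-P)X_i\|\le\e_\sigma+o(1)$.
\end{proposition}

We now introduce the test functions. Let $h=\sum_zh_zT_1^{z_1}T_2^{z_2}T_3^{z_3}$ be a finite sum with real coefficients $h_{-z}=-h_z$, and define $\theta$ by
$$
i\theta(p):=\omega(p)^2\sum_zh_ze^{ip\cdot z}.
$$
Such functions $\theta$ are dense among the real odd functions in $L^2$. We put $\theta_i:=v_i/\omega\in L^2$, so that $\Omega^2=4\int\theta_1^2$. With a sum over spatial components understood ($i<j$ for $dE$), define
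\begin{gather*}
w:=E\times L(hK)+dE\times h\,dE,\qquad n:=K\times hK+dE\times h\,dE-\EE[w|U],\\
n_2:={:}dE\times h\,dE{:},\qquad n_0:=n-n_2=K\times hK-\EE[E\times L(hK)|U].
\end{gather*}
Let $Y:=hK\times V$ and $Y^k:=e^{igk\cdot x}Y$. The divergence of a vector field $Y$ with respect to $\nu$ is
$$
\delta Y:=\sum_\alpha(Y_\alpha\partial_\alpha\cW-\partial_\alpha Y_\alpha),\qquad \cW:=\cS+\tfrac12\log\det\Delta,\qquad\alpha=(b,a).
$$

\begin{proposition}\label{p:L2}
The following hold in $L^2(\mu)$.
\begin{enumerate}
\item $L(E\cdot X_i)=-\delta X_i+o(g)$, and $L(E\cdot Y)=-\delta Y+\pr{V,{:}E\times L(hK){:}}_0+o(1)$.
\item $\pr{V,n_0}_k=\delta Y^k+o(1)$, and $\|\delta Y^k\|^2\to8\int\theta^2$.
\item $\pr{LV,n}_k=o(g)$, and $\pr{LV,Q}_k=o(1)$ for every $\R^3$-valued local field $Q$.
\item There are local fields $Q_\ell$ of degree one, linear in $E$ and independent of $\sigma,k$, such that $\pr{V,g^{-1}L\EE[w|U]-Q_\ell}_k=o_\ell(1)$.
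\end{enumerate}
\end{proposition}

The next statement identifies the force on a long wave with the current of the short waves.

\begin{proposition}\label{p:sum}
With $\e_\sigma$ independent of $\theta$,
$$
\|g^{-1}\delta X_i-\delta Y\|\le\Big(8\int(\theta-\theta_i)^2\Big)^{1/2}+\e_\sigma+o(1).
$$
\end{proposition}

The factor $8$ arises as follows. The quadratic form of a transverse white noise with symbol $i\theta P_0\otimes(\,\cdot\times\xi)$ has variance per site $2\cdot2\cdot2\int\theta^2$. One factor comes from Wick's formula, one from the rank of $P_0$, and one from the squared norm of the cross product. In particular $\fn{dE\times h\,dE}^2=\fn{E\times h\,d^*dE}^2=8\int\theta^2$. Since $\pr{V,n_2}_k$ is orthogonal to functions of $U$, Lemma \ref{l:odd} and (2) give
\begin{equation}\label{normn}
\|\pr{V,n}_k\|^2\le16\int\theta^2+o(1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th2}]
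\emph{Step 1: the derivative of $n$.} Let $n':=K\times hK+dE\times h\,dE$. The linear flow reads $L_0K=d^*(dE)$, $L_0(dE)=-dK$. It conserves $\sum_xn'(x)$ identically in the variables $K$ and $dE$, because $\psi\mapsto h\psi\times\xi$ is symmetric and commutes with $d$ when $U\equiv1$. So the leading part of $Ln'$ is a lattice divergence, and
$$
Ln'=\sum_iD_i^*J_i+gQ' .
$$
Here $J_i$ is a local field bilinear in $K$ and $dE$, and $Q'$ is a local field of degree three, odd in $E$. We sum by parts and use $DV=g(a_\ell\times V+R_\ell)$. Since $J$ is linear in $E$ with coefficients $O(|F|)$, the term containing $R_\ell$ is controlled by Proposition \ref{p:heat}. With (3) and (4) we get
\begin{equation}\label{Ln}
\|g^{-1}L\pr{V,n}_k-\pr{V,Q}_k\|\le\e_\sigma+o_\ell(1),\qquad
Q:=ik\cdot J+Q'+\sum_iJ_i\times(a_\ell)_i-Q_\ell .
\end{equation}

\emph{Step 2: the slow part of $Q$.} The linear flow also preserves the law of $(dA,\eta)$, so $L_0$ commutes with $\sharp$. Each normal mode has frequency $\pm\omega(p)$, except for the longitudinal part of $\eta$, which has frequency zero. On the $m$-th chaos, $\fn{\cdot}$ is the $L^2$ norm of the Fourier coefficient on $\{p_1+\dots+p_m=0\}$. There $L_0$ multiplies by $i$ times the sum of the frequencies. We compute the projection of $Q^0$ on the null space of $L_0$.

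In the third chaos, the sum of the frequencies is nonzero almost everywhere by analyticity, unless all three modes are longitudinal. That component vanishes, since every monomial of $Q^0$ cubic in $E$ contains a factor $dE$.

By rotation invariance in colour, the first chaos is equivalent to $\sum_ic_iE_i$. The vector $c=c(\ell)\in\R^3$ does not depend on $\sigma$ or $k$.

The second chaos is $ik\cdot J^0$. The leading part of $n'$ is conserved, so at total momentum zero it contains only pairs of opposite frequencies. On such pairs, at total momentum $q$, the operator $L_0$ multiplies by $\pm i(\omega(p+q)-\omega(p))$. Differentiate the conservation law at $q=0$. We find that on these pairs the coefficient of $J_i^0$ is $\pm v_i(p)$ times that of $n'$. As in \eqref{normn}, the projection of $k\cdot J^0$ therefore has squared norm $16\int(k\cdot v)^2\theta^2$.

\emph{Step 3: removing the fast part.} On the first three chaoses the spectrum of $L_0^2$ lies in $[-108,0]$. Hence $(1+L_0^2/108)^j$ converges strongly to the projection above. Define a polynomial $\pi_j$ by $1-z\pi_j(z)=(1+z/108)^j$, and set
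$$
\tilde Q:=\pi_j(L^2)Q,\qquad G:=\pr{V,\,n-gL\tilde Q}_k .
$$
The fields $\tilde Q$ and $L^2\tilde Q$ are odd in $E$, so their pairings with $V$ are bounded by Lemma \ref{l:odd}. Put $u:=\pr{V,L\tilde Q}_k$. By (3), $u=L\pr{V,\tilde Q}_k+o(1)$ and $Lu=O(1)$. Since $L$ is skew-adjoint, $\|u\|^2\lesssim1+\|u\|$. Hence $G=\pr{V,n}_k+O(g)$.

By \eqref{Ln} and (3), $g^{-1}LG$ equals $\pr{V,(1+L^2/108)^jQ}_k$ up to $\e_\sigma+o_\ell(1)$. We choose $j$ large depending on $\ell$ and apply Lemma \ref{l:odd}. For any $c'\in\R^3$ this gives
\begin{equation}\label{LG}
\Big\|g^{-1}LG-\sum_ic_i'\pr{V,E_i}_k\Big\|\le\Big(|c-c'|^2+16\int(k\cdot v)^2\theta^2\Big)^{1/2}+\e_\sigma+o_\ell(1).
\end{equation}

\emph{Step 4: the value of $c$.} Take $k=0$ and $c'=c$ in \eqref{LG}, and form the scalar product with $E\cdot X_i$. By Proposition \ref{p:heat}, the variables $E\cdot X_i$ are orthonormal up to $\e_\sigma+o(1)$. By skew-adjointness, (1) and (2),
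$$
\EE[g^{-1}LG\cdot(E\cdot X_i)]=\EE[\delta Y\cdot g^{-1}\delta X_i]+o(1).
$$
Apply Proposition \ref{p:sum} with an approximation of $\theta_i$, and polarise (2). The right side is then $8\int\theta\theta_i$, up to $\e_\sigma+o(1)$. Since $c$ does not depend on $\sigma$, we conclude that $c_i(\ell)\to8\int\theta\theta_i$ as $\ell\to\infty$.

\emph{Step 5: optimisation.} Let $\rho$ be the spectral measure of $\cE_k$ for the operator $-iL/g$, so that $\cC_k(\tau)=\int_\R\cos(\zeta\tau)\,\rho(d\zeta)$. The spectral theorem and the Cauchy--Schwarz inequality give
$$
\int_\R\frac{\lambda^2}{\lambda^2+\zeta^2}\,\rho(d\zeta)\le\|\cE_k-g^{-1}LG\|^2+\lambda^2\|G\|^2 .
$$
Use \eqref{normn}, and \eqref{LG} with $c'=e_1$. Let $g\to0$, then $\ell\to\infty$, then $\sigma\to\infty$. The upper limit is at most
$$
\sum_i\Big(\delta_{i1}-8\int\theta\theta_i\Big)^2+16\int\big(\lambda^2+(k\cdot v)^2\big)\theta^2 .
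$$
By density we may take
$$
\theta=\frac{\lambda^2}{2(\lambda^2+\Pi)}\cdot\frac{\theta_1}{\lambda^2+(k\cdot v)^2}.
$$
Since $k_1=0$, this function is odd in $p_1$, hence orthogonal to $\theta_2$ and $\theta_3$. The bound becomes $\lambda^2/(\lambda^2+\Pi)$, which is \eqref{damp}.

The expectation in \eqref{msd} equals $\int_\R4\zeta^{-2}\sin^2(\zeta\tau/2)\,d\rho\le5\int_\R(\tau^{-2}+\zeta^2)^{-1}d\rho$. So its upper limit is at most $5/\Pi(1/\tau,k)$. Restricting the integral defining $\Pi$ to the points near $(\frac\pi2,0,0)$ with $|k\cdot v|\le\lambda$ gives $\Pi(\lambda,k)\ge c\min(1,\lambda/|k|)$. This proves \eqref{msd}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $\Psi:=E\cdot(X_1-\frac g2Y)=\cE_0+O(g)$. By Proposition \ref{p:L2}(1),
$$
g^{-1}L\Psi=(\delta Y-g^{-1}\delta X_1)-\tfrac12\big(\delta Y+\pr{V,{:}E\times L(hK){:}}_0\big)+o(1).
$$
The two terms in the last bracket are orthogonal, and each has squared norm at most $8\int\theta^2+o(1)$. Choosing $\theta$ close to $\theta_1$ in Proposition \ref{p:sum}, we obtain $\|g^{-1}L\Psi\|\le\Omega+\e_\sigma+o(1)$.

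The spectral measures of $\Psi$ and $\cE_0$ differ by $O(g)$ in total variation. By Proposition \ref{p:heat} their mass tends to $1$ as $g\to0$ and then $\sigma\to\infty$. They are therefore tight, and any limit point $\rho$ is a probability measure with $\int_\R\zeta^2d\rho\le\Omega^2$. By Jensen's inequality and \eqref{damp} with $k=0$, $\lambda=1$,
$$
\frac1{1+\Omega^2}\le\int_\R\frac{\rho(d\zeta)}{1+\zeta^2}\le\frac1{1+\Omega^2}.
$$
Strict convexity forces $\zeta^2=\Omega^2$ for $\rho$-almost every $\zeta$. Weak convergence of the spectral measures gives locally uniform convergence of their cosine transforms.
\end{proof}

\section{The covariant heat kernel}\label{s:heat}

Here we prove Proposition \ref{p:heat}. Let $m^2:=\sum_i\EE_0|A_i\times\xi|^2=4\int\omega^{-2}$.

\begin{lemma}\label{l:comm}
For every soft kernel $V$ and every $\ell\le2r$,
\begin{gather}
DM^\ell V=M^\ell DV+g\,a_\ell\times V+O(g^{3/2}),\label{comm}\\
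\|DM^rV\|^2=\|M^rDV\|^2+m^2g^2\|V\|^2+o(g^2).\label{energy}
\end{gather}
\end{lemma}

\begin{proof}
Since $\|T_iV-V\|=O(g)$, we have
$$
[T_j,T_i]V=gF_{ji}\times V+O(g^{2-}),\qquad[T_j^*,T_i]V=-g(T_j^*F_{ji})\times V+O(g^{2-}).
$$
Hence $[D_i,M]V=\frac g{12}K_i\times V+O(g^{2-})$, and the same holds with $M^jV$ in place of $V$. The operator $M^j$ is an average of products of at most $j$ shifts. So $M^jV=V+O(jg)$ and $M^j(K\times V)=(M^jK)\times V+O(jg^{1-})$. Expanding $[D,M^\ell]$ gives \eqref{comm}, with error $O(r^2g^{2-})$.

Now square \eqref{comm} with $\ell=r$. By \eqref{conseq} we may replace $a_r$ by $a_\ell$ with $\ell$ fixed and large. Lemma \ref{l:avg} gives $\|a_\ell\times V\|^2=m^2\|V\|^2+o_\ell(1)$. In the cross term we move $M^r$ onto $a_\ell\times V$. It is then $o(g^2)$, because $\|M^ra_\ell\|\le\ell\|M^rK\|\lesssim\ell r^{-1/2}$.
\end{proof}

Next we show that the first term on the right of \eqref{energy} can be made small. We use dyadic interpolation, in the spirit of the gauge fixing of \cite{Ch}.

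\begin{lemma}\label{l:trial}
Let $R=2^J\in[\sqrt s,2\sqrt s)$. There is a soft kernel $V_0$ of operator norm at most $CR^{3/2}$ such that, for small $g$,
$$
c\le\|V_0\|\le C,\qquad\|M^rDV_0\|\le C/R+o(g).
$$
The constants do not depend on $\sigma$.
\end{lemma}

\begin{proof}
Set
$$
I_j:=\prod_{i=1}^3\big(1+\tfrac12T_i^{2^j}+\tfrac12T_i^{-2^j}\big),\qquad\Phi_j:=I_jI_{j+1}\cdots I_{J-1},\qquad\Phi_J:=1,\qquad V_0:=R^{-3/2}\Phi_0 .
$$
The operator $I_j$ interpolates a function supported on $2^{j+1}\Z^3$ to $2^j\Z^3$. In doing so it keeps the old values and does not increase the supremum. Each of its factors increases the $\ell^2$ norm by at most $\sqrt2$. Thus $\Phi_j(x,0)$ is bounded and supported in $2^j\Z^3\cap(-R,R)^3$. This gives the upper bounds on the rows, the norm and the operator norm of $V_0$.

Let $\gamma_j:=2^{j/2}R^{-3/2}\max_i\|(T_i^{2^j}-1)\Phi_j\|$. We use the identity
$$
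(T-1)(1+\tfrac12T+\tfrac12T^{-1})=\tfrac12(1+T^{-1})(T^2-1),\qquad T=T_i^{2^j}.
$$
The first factor on the right divides the $\ell^2$ norm by $\sqrt2$, since the supports are disjoint. Commuting $T-1$ or $T^2-1$ with the other factors of $I_j$ produces holonomies of squares of side $2^j$, at $O((R/2^j)^3)$ sites. Hence $\gamma_j\le\gamma_{j+1}+Cg2^{-j}f(2^j)$. Since $\gamma_J\lesssim1/R$, \eqref{conseq} gives
\begin{equation}\label{gamma}
\gamma_j\lesssim R^{-1}+g2^{-j/3}+gr^{-1/3}\log R .
\end{equation}
The case $j=0$ shows that $V_0$ is soft.

Fix $\ell=2^j$ and commute $T_i^\ell-1$ through $I_0\cdots I_{j-1}$ in the same way. The rectangles that appear have sides at most $\ell$, so
$$
\ell^{-1}\|(T_i^\ell-1)V_0\|\le\gamma_j+Cg\,j\,\ell^{-1/3}.
$$
The difference $D_iV_0-\ell^{-1}(T_i^\ell-1)V_0$ equals $\ell^{-1}\sum_{0\le l<\ell}(1-T_i^l)D_iV_0$. Its image under $M^r$ is $O(\ell r^{-1/2}g)$. As $\ell$ is arbitrary, the bound on $M^rDV_0$ follows.

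Finally let $\beta_j:=(2^j/R)^{3/2}\|\Phi_j\|$. Comparing each site of $2^{j+1}\Z^3$ with eight sites of $2^j\Z^3$ gives $|\beta_j-\beta_{j+1}|\lesssim2^j\gamma_j$. By \eqref{gamma}, $|\beta_0-\beta_{J-l}|\lesssim2^{-l}+o(1)$ for fixed $l$. By \eqref{conseq}, the finitely many holonomies which enter $\Phi_{J-l}$ tend to the identity. So $\beta_{J-l}$ tends to its value for $U\equiv1$. For that connection $\Phi_j$ is a product of tent functions, and the value is at least $c$. A large fixed $l$ gives $\|V_0\|=\beta_0\ge c/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:heat}]
We write $Z=Z(\sigma)$. Let $V_1:=M^rV_0=V_0+o(1)$. By \eqref{energy} and Lemma \ref{l:trial}, $\|DV_1\|^2\le g^2(m^2+C/\sigma+o(1))\|V_1\|^2$. Jensen's inequality yields
$$
CR^3Z\ge\|H_sV_1\|^2\ge\|V_1\|^2\exp\big(-2s\|DV_1\|^2/\|V_1\|^2\big).
$$
Thus $Z(\sigma)\ge cg^3\sigma^{-3/2}e^{-2m^2\sigma}$ for small $g$. By the heat kernel bounds, $V$ is soft and $\|\Delta V\|=O(g^2)$.

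For $m'<m$ the kernel $g^{-3/2}1_{\Delta\le m'^2g^2}$ is soft, by the bound on $H_{g^{-2}}$. Applying \eqref{energy} to it gives
\begin{equation}\label{dos}
\|1_{\Delta\le m'^2g^2}\|^2=o(g^3).
\end{equation}
Therefore $Z(\sigma)\le Cg^3e^{-2m^2\sigma}+o(g^3)$ for $\sigma\ge1$. Since $\log Z$ is convex,
$$
g^{-2}\|DV\|^2=-\frac12\frac d{d\sigma}\log Z\le\frac1\sigma\log\frac{Z(\sigma/2)}{Z(\sigma)}\le m^2+C\frac{\log\sigma}\sigma+o(1).
$$
By \eqref{energy} it follows that $g^{-1}\|M^rDV\|\le\e_\sigma+o(1)$.

Since $M^\ell V=V+O(\ell g^2)$, \eqref{comm} gives, with errors $O(g^{1/2})$,
$$
R_\ell=g^{-1}M^\ell DV=(a_{2r}-a_\ell)\times V+g^{-1}M^{2r}DV .
$$
The first expression gives $\|DR_\ell\|=O(\ell^{-1/2})+o(1)$. In the second, the first term is $o_\ell(1)$, also with the weight $1+|F|$, by \eqref{conseq}. For the last term we use the diamagnetic and Jensen inequalities. They bound $\|(1+|F|)M^{2r}DV\|^2$ by $\|M^rDV\|^2$ times the supremum of the average of $(1+|F|)^2$ against the scalar kernel of $M^r$. This supremum is bounded, by Lemma \ref{l:apriori}(2) and the Gaussian bound for the lazy random walk.

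It remains to bound $\|(1-P)X_i\|=\|\Delta^{-1/2}D_i^*V\|$. The operator norm of $\Delta^{-1/2}D_i^*V$ is at most $Z^{-1/2}$. So by \eqref{dos} the spectral subspace $\Delta\le m^2g^2/2$ contributes $o(1)$. On its complement $\Delta^{-1/2}\le C/g$, and we write $D_i^*V=-gT_i^*(a_\ell\times V+R_\ell)_i$. The second term contributes at most $C\|R_\ell\|$. Since $K$ is a divergence, $T_i^*(a_\ell\times V)_i=D^*\psi+O(g^{1-})$ with $\|\psi\|=O(1)$. So the first term contributes $o(1)$.
\end{proof}

\section{$L^2(\mu)$ bounds}\label{s:L2}

We start with the time derivative of the heat kernel. Since $LT_i=gE_i\times T_i$, the Gauss law gives
$$
L\Delta=-g\sum_i\big(E_i\times D_i-(T_i^*E_i)\times D_i^*\big).
$$
Thus $L\Delta=g\mathsf ED$, where $\mathsf E$ multiplies by $E_b$ on each bond and transports the result to the end points. By symmetry also $L\Delta=gD^*\mathsf E^*$. In Duhamel's formula
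\begin{equation}\label{duh}
LH_u=-\int_0^uH_{u-t}\,(L\Delta)\,H_t\,dt
\end{equation}
the derivative may therefore be placed on either heat kernel.

\begin{lemma}\label{l:dot}
For $1\le u\le s$ we have $\|LH_u\|\lesssim gu^{-1}$. Let $Q$ be stationary up to a phase, with $Q(x)$ a polynomial in the $E_b$ near $x$, whose coefficients are functions of $U$ bounded by a power of $\log(1/g)$. Then
\begin{gather}
\|\EE[(LH_u)Q\,|\,U]\|\lesssim g^{1-}u^{-1/2},\label{dot1}\\
\|{:}(LH_s)Q{:}\|\lesssim g^{\frac{21}8-}+g\int_{g^{-1/2}}^s(s-t)^{-3/4}t^{-1/2}\|H_{t/2}Q\|\,dt.\label{dot2}
\end{gather}
\end{lemma}

\begin{proof}
Since $P\le1$, the column bounds give $\|H_{u-t}\mathsf EDH_t\|\lesssim(u-t)^{-3/4}t^{-5/4}$. We use this for $t\ge u/2$, and its adjoint for $t\le u/2$. The first claim follows.

For the other claims we expand $Q$ in Wiener chaos given $U$, and omit logarithmic factors. The product of $E_b$ with $Q(x)$ is a Wick product plus contractions. Each contraction carries a factor bounded by $P_{b,x}$, the largest entry of $P$ between $b$ and the bonds near $x$. The rows and columns of $(P_{b,x})$ are bounded in $\ell^2$. Below, a bond in the argument of $H_t$ stands for one of its end points.

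For \eqref{dot1} use the form $gH_{u-t}D^*\mathsf E^*H_t$. The conditional mean of $\mathsf E^*H_tQ$ at $b$ is bounded by $\sum_x|H_t(b,x)|P_{b,x}$. Split $P=P_\ell+(P-P_\ell)$ with $\ell\simeq(1+t)^{1/3}$. The rows of $P_\ell$ have $\ell^1$ norm $O(\ell^{3/2})$. By \eqref{tails}, the sum has $L^2$ norm
$$
\lesssim(1+t)^{-3/2}\ell^{3/2}+(1+t)^{-3/4}\ell^{-3/4}\lesssim(1+t)^{-1}.
$$
The operator norm of $H_{u-t}D^*$ is $O((u-t)^{-1/2})$, and integration gives \eqref{dot1}.

In \eqref{dot2} only the terms of positive chaos order remain. For these we may drop $P$ from the uncontracted factors, as in Lemma \ref{l:odd}.

For $t\le g^{-1/2}$ we use the same form of $L\Delta$. The Wick products are bounded by the $\ell^2$ norm of a column of $DH_{s-t}$, which is $O(s^{-5/4})$. So are the contractions, by Schur's test for the matrix $|H_t(b,x)|P_{b,x}$. These values of $t$ contribute $O(g^{3-})$.

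For $t\ge g^{-1/2}$ we use $gH_{s-t}\mathsf EDH_t$. By the diamagnetic inequality, the Wick products are bounded by
$$
C(s-t)^{-3/4}\|DH_tQ\|\lesssim(s-t)^{-3/4}t^{-1/2}\|H_{t/2}Q\|.
$$
For the contractions put $\kappa(b,x):=|DH_t(b,x)|P_{b,x}$, so that $\sum_b\kappa(b,x)\lesssim t^{-5/4}$. By stationarity their squared norm is at most a constant times
$$
\EE\sum_x\Big(\sum_b|H_{s-t}(0,b)|\kappa(b,x)\Big)^2=\EE\sum_y\Big(\sum_b|H_{s-t}(y,b)|\kappa(b,0)\Big)^2\lesssim(s-t)^{-3/2}t^{-5/2}.
$$
We conclude because
\begin{equation}\label{int}
g\int_{g^{-1/2}}^s(s-t)^{-3/4}t^{-5/4}dt\lesssim g^{21/8}.\qedhere
\end{equation}
\end{proof}

In particular $\|LV\|=O(g^{3/2})$.

We now collect some facts about divergences. Let $Y=Y(U)$ be any smooth kernel indexed by bonds, possibly multiplied by phases. The vector field $-D\chi$ generates gauge transformations. By covariance, with $\hat\chi:=\chi\times\cdot\,$,
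\begin{equation}\label{vert}
\partial_{D\chi}Y_{(x,i)}=-g\big(\hat\chi(x)Y_{(x,i)}-Y_{(x,i)}\hat\chi(0)\big).
\end{equation}
Let $\partial Y$ be the Jacobian matrix and $\|\partial Y\|^2$ the mean of its squared Hilbert--Schmidt norm. Its restriction to the range of $P$ has norm exactly $\|LY\|$. So \eqref{vert} and \eqref{tails} give
\begin{equation}\label{jac}
\|\partial Y\|\lesssim\|LY\|+g\|Y\|.
\end{equation}

If $\chi$ does not depend on $U$, then $\delta(D\chi)=0$, as $\nu$ is gauge invariant. If $\chi$ is a covariant matrix $\chi(x,0)$, only the trace of its derivative along the gauge orbit contributes. In the analogue of \eqref{vert} for $\chi$ the first term is traceless. Hence
\begin{equation}\label{gauge}
|\delta(D\chi)|\lesssim g|\chi(0)|.
\end{equation}

For a smooth function $\varphi(U)$, invariance of $\mu$ gives $\EE[\varphi\,L(E\cdot Y)]=-\EE[\partial\varphi\cdot PY]$. Therefore
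\begin{equation}\label{cond}
\EE[L(E\cdot Y)|U]=-\delta(PY)=-\delta Y+O(g|\chi(0)|),\qquad\chi:=\Delta^{-1}D^*Y,
\end{equation}
and $\|\chi(0)\|\lesssim\|Y\|$ by \eqref{tails}.

Finally write $[\partial_\alpha,\partial_\beta]=g\sum_\gamma c_{\alpha\beta}^\gamma\partial_\gamma$. The constants vanish unless the three indices belong to the same bond. Two integrations by parts give Bochner's identity
\begin{equation}\label{boch}
\|\delta Y\|^2=\EE\sum_{\alpha,\beta}\Big(Y_\alpha\bar Y_\beta\,\partial_\alpha\partial_\beta\cW+\partial_\beta Y_\alpha\,\partial_\alpha\bar Y_\beta-g\sum_\gamma c_{\alpha\beta}^\gamma Y_\alpha\partial_\gamma\bar Y_\beta\Big).
\end{equation}
(To justify them, replace $\Delta$ by $\Delta+\e$ in $\cW$ and use Lemma \ref{l:apriori}.) The Hessian of $\cS_\square$ is
\begin{equation}\label{hess}
(Y,Y')\mapsto(dY)_\square\cdot(dY')_\square+O\big(g\,\cS_\square^{1/2}|Y||Y'|\big).
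\end{equation}
The Hessian of $\log\det\Delta$ consists of terms $O(g^2)$ with $\alpha,\beta$ on the same bond, and of
\begin{equation}\label{det}
-|\Delta^{-1/2}(\partial_Y\Delta)\Delta^{-1/2}|^2,\qquad\partial_Y\Delta=-g(\hat YD-D^*\hat Y).
\end{equation}
This is $O(g^2\sum_b|Y_b|^2)$, since $\Delta^{-1}(x,x)$ is bounded. Thus
\begin{equation}\label{div}
\|\delta Y\|^2=\|dY\|^2+\EE\tr(\partial Y\,\partial\bar Y)+O(g^{1-})\big(\|Y\|^2+\|\partial Y\|^2\big).
\end{equation}

Suppose that $Y=y\times V$, where $y$ is a plane wave times a local field of degree one depending only on $U$. Derivatives of $V$ are negligible by \eqref{jac}, so Lemma \ref{l:avg} applies to \eqref{div}. The limit is the right side of the same identity for the Maxwell field. Hence
\begin{equation}\label{lim}
\|\delta(y\times V)\|^2=\Big(\text{variance per site of }\sum_b\xi\cdot(K^0\times y^0)_b\text{ under }\EE_0\Big)+o(1).
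\end{equation}

\begin{proof}[Proof of Proposition \ref{p:L2}]
(1) We have ${:}L(E\cdot X_i){:}={:}E\cdot LX_i{:}$, whose norm is $O(\|LV\|)=o(g)$. For $X_i$, the value $\chi(0)$ in \eqref{cond} is $o(1)$. Indeed, replacing $\Delta^{-1}$ by $\Gamma_\ell$ costs $O(\ell^{-1/4})$ by \eqref{tails}, and what remains is a finite sum of values $V(x)=O(g^{3/2})$. This proves the first formula. The second follows from \eqref{cond} and $LY=L(hK)\times V+hK\times LV$.

(2) The limit of $\|\delta Y^k\|^2$ is a case of \eqref{lim}. For $1\le u\le s$ let $Y_u:=e^{igk\cdot x}hK\times H_u$. Expanding $L(E\cdot Y_u)=-K\cdot Y_u+E\cdot LY_u$ in \eqref{cond}, we find
$$
\pr{H_u,n_0}_k=\delta Y_u+\EE\big[\pr{LH_u,E\times hK}_k\,\big|\,U\big]+O(gu^{-3/4}).
$$
By \eqref{dot1} the middle term is $O(g^{1-}u^{-1/2})$, which is $o(u^{-3/4})$ uniformly for $u\le s$. The case $u=s$ proves (2).

(3) By \eqref{jac}, \eqref{div} and Lemma \ref{l:dot}, $\|\delta Y_u\|\lesssim u^{-3/4}$. Wick's formula gives the same bound for $\pr{H_u,n_2}_k$. Hence $\|\pr{H_u,n}_k\|\lesssim u^{-3/4}$ for $1\le u\le s$. The variable $\pr{LH_s,n}_k$ is odd in $E$. So \eqref{dot2} and \eqref{int} bound it by $g^{\frac{21}8-}=o(g\sqrt Z)$.

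For an $\R^3$-valued local field, $\EE_0Q^0=0$ by rotation invariance. By Lemma \ref{l:gauss}, \eqref{tails} and ergodicity, $\|M^\ell(e^{igk\cdot x}Q)\|=o_\ell(1)$. The spectral theorem then gives $\|H_{t/2}(e^{igk\cdot x}Q)\|=o(1)$, uniformly for $t\ge g^{-1/2}$. Now \eqref{dot1} and \eqref{dot2} yield $\pr{LH_s,Q}_k=o(g^{3/2})$.

(4) The field $w$ is a quadratic form in $E$, whose coefficients are smooth local functions of $U$ independent of $g$. So each component of $\pr{V,\EE[w|U]}_k$ is $\tr(BP)$, for a symmetric matrix $B$ of finite range with entries $O(|V|)$ at nearby sites.

When $L$ falls on the coefficients of $w$, we get $g$ times a linear form in $E$ involving entries of $P$ near the diagonal. Replacing them by those of $P_\ell$ costs $g\,o_\ell(1)$.

When $L$ falls on $P$, we use $LP=-gP\hat E\,\mathsf N-g(P\hat E\,\mathsf N)^{\mathsf T}$, where $\mathsf N:=T\Delta^{-1}D^*$. The result is linear in $E$, with conditional variance at most
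$$
Cg^2\sum_b|(\mathsf NBP)(b,b)|^2\le Cg^2\,|BP|^2\,\sup_b\sum_{b'}|\mathsf N(b,b')|^2 .
$$
Apply this bound to the differences. By \eqref{tails}, replacing $\Delta^{-1}$ by $\Gamma_\ell$ in $\mathsf N$, and then $P$ by $P_\ell$, costs $g\,o_\ell(1)$. After these replacements $g^{-1}L\EE[w|U]$ has become a local field $Q_\ell$ of the required form.
\end{proof}

\section{Proof of Proposition \ref{p:sum}}\label{s:ward}

By symmetry we take $i=1$ and write $X=X_1$. Set
$$
\Phi(q):=\big\|\delta\big(e^{iqx_1}(g^{-1}X-Y)\big)\big\|^2 .
$$
We have to bound $\Phi(0)$. For $q\ne0$ the field $e^{iqx_1}X$ is almost a gauge transformation, which allows us to estimate $\Phi(q)$. We first show that this suffices.

\begin{lemma}\label{l:cont}
For fixed $\sigma$ and $\theta$, $\ \lim_{q\to0}\limsup_{g\to0}|\Phi(q)-\Phi(0)|=0$.
\end{lemma}

\begin{proof}
In \eqref{boch}, the modulation multiplies the term $(\alpha,\beta)$ by $e^{iq(x_1-x_1')}$, where $x,x'$ are the base points of the two bonds. Terms on a single bond are unchanged. We examine the others.

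\emph{The Hessian of $\cS$.} The two bonds of direction $1$ in a plaquette have the same coordinate $x_1$. So the part quadratic in $g^{-1}X$ is unchanged. The other parts have finite range. They are absolutely summable with bounded expectation, by \eqref{hess} and $\|dX\|=O(g)$. Hence they change by $O(q)$.

\emph{The term \eqref{det}.} Up to $o(1)$ it is $-|B+B^{\mathsf T}|^2$, where $B:=\Delta^{-1/2}e^{iqx_1}\hat XD\Delta^{-1/2}$ has bounded Hilbert--Schmidt norm. By Lemma \ref{l:apriori}(3), the spectral measure of $\Delta$ at a site gives mass $O(t^{3/2})$ to $[0,t]$. So $\Delta^{-1/2}$ can be approximated by polynomials in $\Delta$, independent of $g$, with an error whose rows are uniformly small in $\ell^2$. We do this first for the left factor and then for the right one. The change of $B$ is small in Hilbert--Schmidt norm, uniformly in $q$ and $g$. What remains is a trigonometric polynomial in $q$ with bounded degree and bounded coefficients.

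\emph{The trace of the squared Jacobian.} On the range of $P$, the matrix $g^{-1}\partial X$ has norm $g^{-1}\|LV\|=o(1)$. On the complement it is given by \eqref{vert}, with $\chi=\Delta^{-1}D^*(\cdot)$. Replacing $\Delta^{-1}$ by $\Gamma_\ell$ costs $O(\ell^{-1/4})$. Thus $\partial(g^{-1}X-Y)=B_1+B_2+o_\ell(1)$ with $B_1,B_2$ bounded in norm. Here $B_1$ has range $O(\ell)$, and $B_2$ contains only derivatives in bonds within distance $O(\ell)$ of the origin. In the trace, $B_2$ is paired with the rows of $B_1+B_2$ indexed by these bonds. Those rows are $o(1)$, because $V(x)=O(g^{3/2})$. The term containing only $B_1$ changes by $O(\ell q)$.
\end{proof}

Now fix $q\ne0$, and let $\chi:=e^{iqx_1}V$. Let $e_q$ be the phase $e^{iq(x_1+\delta_{i1})}$ on the bond $(x,i)$. Then
$$
D\chi=(e^{iq}-1)e^{iqx_1}X+e_qDV .
$$
By \eqref{gauge}, $\delta(D\chi)=O(g^{5/2})$. Hence
\begin{equation}\label{ward}
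\delta(e^{iqx_1}g^{-1}X)=-\frac1{e^{iq}-1}\,\delta\big(e_q\,a_\ell\times V+e_qR_\ell\big)+o(1).
\end{equation}

We first remove $R_\ell$. Since $\|LV\|=O(g^{3/2})$, we have $LR_\ell=(E-La_\ell)\times V+o(1)$. For the Maxwell field $E-L_0a_\ell=M^\ell E$, so Lemma \ref{l:avg} gives $\|LR_\ell\|=o_\ell(1)$. By \eqref{jac}, \eqref{div} and Proposition \ref{p:heat},
$$
\|\delta(e_qR_\ell)\|\le C\big(|q|\,\|R_\ell\|+\|DR_\ell\|+\|LR_\ell\|\big)+o(1)\le|q|\,\e_\sigma+o_\ell(1).
$$
The factor $|q|$ cancels the denominator in \eqref{ward}.

What is left of $\Phi(q)$ is $\|\delta(y\times V)\|^2$, with $y=-(e^{iq}-1)^{-1}e_qa_\ell-e^{iqx_1}hK$. We apply \eqref{lim} and let $\ell\to\infty$, so that $a_\ell$ becomes $A$. We express the resulting quadratic form in the transverse white noise $\omega A$, using $K^0=\omega^2A$. It connects the momenta $p$ and $p'=p+qe_1$. The first term of $y$ gives the scalar factor $-(e^{iq}-1)^{-1}\omega(p')/\omega(p)$, times
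$$
P_0(p')\operatorname{diag}(e^{iq},1,1)P_0(p)\otimes(\,\cdot\times\xi).
$$
The cross product is antisymmetric. So symmetrising the form replaces the scalar factor by
$$
-\frac{1}{2(e^{iq}-1)}\Big(\frac{\omega(p')}{\omega(p)}-\frac{\omega(p)}{\omega(p')}\Big).
$$
This is bounded by $C(\omega(p)^{-1}+\omega(p')^{-1})$, and as $q\to0$ it converges pointwise to $i\sin p_1/\omega(p)^2=i\theta_1(p)$. Since $\omega^{-1}\in L^2$, the convergence also holds in $L^2$. The second term of $y$ gives $-i\theta$ in the limit. Therefore
$$
\limsup_{q\to0}\limsup_{g\to0}\Phi(q)^{1/2}\le\Big(8\int(\theta_1-\theta)^2\Big)^{1/2}+\e_\sigma .
$$
Together with Lemma \ref{l:cont}, this proves Proposition \ref{p:sum}.\qed

\end{document}
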